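\documentclass[10pt,a4paper]{article}

\usepackage{times}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsfonts,theorem}

\allowdisplaybreaks

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent\textit{Proof. }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Cl}{\operatorname{Cl}}
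\newcommand{\dg}{\operatorname{dg}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Einstein Metrics and the Full Spectral Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the field equations of the Chamseddine-Connes spectral action itself, rather than those of its asymptotic expansion, for Dirac operators with torsion on compact spin $4$-manifolds of fixed volume.
As the cut-off scale tends to infinity, every smooth limit of solutions is an Einstein metric with zero torsion.
Conversely, for log-concave and for generic cut-off functions, every non-degenerate Einstein metric is approximated by exact solutions at all scales outside a set of finite measure.
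The excluded scales are resonances of the graviton with the cut-off, and on the sphere they produce further solutions which no order of the expansion detects.
On a K3 surface we obtain solutions with non-zero torsion.
\end{abstract}

\section{Introduction}

The spectral action of Chamseddine and Connes \cite{CC} assigns to a Dirac operator $D$ the number $\Tr F(D^2/\Lambda^2)$, where $F$ is a cut-off function and $\Lambda$ an energy scale.
On a compact spin $4$-manifold its expansion for large $\Lambda$ begins with the volume and the Einstein-Hilbert action.
If the volume is kept fixed (see \cite{CCM} and \cite[Sect.~16.5]{CK}), one therefore expects general relativity to be the limit of a purely spectral variational principle.

Connections with torsion were brought into this picture in \cite{HPS}, \cite{ILV1} and \cite{PS1}, and Pf\"affle and Stephan extended the calculations to arbitrary torsion and to chiral projections in \cite{PS2}.
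As is customary, the equations of motion in \cite{PS1} are derived from the first three terms of the expansion.
Einstein metrics with zero torsion solve them.

This leaves open whether the spectral action itself has critical points which resemble Einstein metrics.
Its exact field equations are non-local.
They involve the energy-momentum tensors of all eigenspinors, as Landi and Rovelli observed \cite{LR}; for the heat trace of the scalar Laplacian compare \cite{EI}.
On flat space the second variation is known to be quite unlike that of the truncated action at frequencies above $\Lambda$ (\cite{BV}, \cite{ILV2}, \cite{KLV}, \cite{ASZ}).
Apart from trivial cases, in which no eigenvalue contributes to the equations, we know of no earlier solution which is not homogeneous.

Our main result is Theorem~\ref{main}.
It says that the smooth limits of exact critical points, as $\Lambda\to\infty$, are Einstein and free of torsion, and that {\it every non-degenerate Einstein metric is such a limit}.
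The critical points exist for all $\Lambda$ outside a set of finite measure, and they are locally unique up to diffeomorphisms if the limit has no infinitesimal Einstein deformations.
This covers all spin Einstein $4$-manifolds of negative sectional curvature.
The cut-off may be the exponential or any other log-concave function, or a generic one.
By Proposition~\ref{sphere} uniqueness fails if no scales are removed.
Proposition~\ref{k3} gives solutions with non-zero torsion, of the kind expected in \cite{HPS} on the basis of the truncated action.
The scope and the limits of these results are discussed in Remarks~\ref{rem_first}--\ref{rem_last}.

As in Donaldson's work on balanced metrics \cite{Do}, we first solve the equations to infinite order in $\Lambda^{-1}$ and then correct the error.
There are two obstacles.
The equations lose a derivative, and here torsion is essential: the offending terms are multiples of the equation for the torsion, so they can be removed.
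Moreover, the symbol of the second variation changes sign at a frequency of order $\Lambda$, whatever the cut-off function.
We avoid the resulting small divisors by following eigenvalues as $\Lambda$ varies, an idea used by Malchiodi and Montenegro \cite{MM} for singularly perturbed elliptic equations.

The semiclassical calculus, the calculation of the symbol and the facts on the K3 surface are collected in the appendices A--C.

\section{Field Equations for Dirac Operators with Torsion}

\subsection{Preliminaries and Definitions}

Let $M$ be a compact connected $4$-dimensional spin manifold without boundary.
Our Clifford convention is $X\cdot X=-|X|^2$, and $e_1,\ldots,e_4$ denotes a local oriented orthonormal frame.
The real Clifford bundle $\Cl(M)\cong\Lambda^*T^*M$ consists of those endomorphisms of the spinor bundle $\Sigma M$ which commute with its quaternionic structure.
We use the norm $|b|^2=\tfrac14\tr_\Sigma(b^*b)$ and the following fact:
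\begin{equation}\label{threeforms}
\mbox{the odd Hermitian elements of $\Cl(M)$ are exactly the $3$-forms.}
\end{equation}
A metric $g$ and a $3$-form $T$ determine the connection $\nabla^g_XY+T(X,Y,\cdot)^\sharp$ and its Dirac operator $D=D^g+\tfrac32T\cdot$.
All symmetric Dirac operators of orthogonal connections are of this form \cite{PS1}.
By \cite[Prop.~3.1]{PS2} the heat coefficients are
\begin{equation}\label{heat}
\begin{aligned}
a_2(D^2)&=-\tfrac{1}{48\pi^2}\int_M\left(R^g-9\|T\|^2\right)dx,\\
a_4(D^2)&=\mbox{const}\cdot\chi(M)-\tfrac{1}{320\pi^2}\int_M\|C^g\|^2\,dx-\tfrac{3}{32\pi^2}\int_M\|\delta T\|^2\,dx,
\end{aligned}
\end{equation}
where $C^g$ is the Weyl curvature and $\|\cdot\|$ the tensor norm, so that $\|T\|^2=6|T|^2$.

\begin{Def}
A {\it cut-off function} is a Schwartz function $F:[0,\infty)\to[0,\infty)$ with $F(0)>0$.
A pair $(g,T)$ is a {\it critical point} of the spectral action
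\[
I_\Lambda(g,T)=\Tr F(D^2/\Lambda^2)
\]
if the derivative of $I_\Lambda$ vanishes along all variations of $g$ and $T$ which preserve the total volume.
\end{Def}

We put $G_0=F$ and $G_{j+1}(s)=\int_s^\infty G_j$.
The usual moments of $F$ are $F_0=G_0(0)$, $F_2=G_1(0)$ and $F_4=G_2(0)$, and they are positive.
For a polynomial $h(t)$ we abbreviate
\[
[h\,G_j](z)=\int_0^1h(t)\,G_j\big(\tfrac{1-t^2}{4}\,z\big)\,dt,\qquad z\ge0,
\]
and we define the {\it form factors}
\begin{equation}\label{formfactors}
p_1=\tfrac12[(1-2t^2)G_1],\quad p_2=\tfrac14[(t^4-t^2)G_0],\quad p_3=4[G_1],\quad p_4=[(1-t^2)G_0].
\end{equation}

\begin{Def}
A cut-off function is {\it admissible} if all zeros of $p_1$ are simple.
\end{Def}

By Lemma~\ref{factors} all log-concave cut-off functions are admissible.
These include $e^{-s}$ as well as compactly supported functions which are constant near $0$.
Furthermore, for any $F$ the function $F+\theta e^{-s}$ is admissible for almost all $\theta>0$.

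Now let $g_0$ be an Einstein metric, $\ric=\kappa g_0$, with Lichnerowicz Laplacian $\Delta_L$.
We recall some facts from \cite[Chapters 1, 4 and 12]{Be}.
The smooth tracefree symmetric tensors decompose orthogonally as
\[
\Gamma(S^2_0)=\NN\oplus\XX_1\oplus\XX_2\oplus\GG .
\]
Here $\NN\oplus\XX_1$ is the space of divergence free tensors, and $\NN$ is the kernel of $\Delta_L-2\kappa$ in it, i.e.\ the finite dimensional space of infinitesimal Einstein deformations.
The space $\XX_2$ consists of the tracefree Hessians $\nabla_0^2\phi$ of functions, and $\GG=\{\LL_Yg_0\mid\dv Y=0\}$.
The four projections are pseudodifferential operators of order zero and commute with $\Delta_L$.

The derivative of the tracefree Ricci curvature $\ric_0$ in the direction $2k\in\Gamma(S^2_0)$ is
\[
Ek=\Delta_Lk-2\kappa k-2(\delta^*\delta k)_0 .
\]
For an eigenfunction $\phi$ with eigenvalue $\lambda$ one has $\delta\nabla_0^2\phi=(\tfrac34\lambda-\kappa)\,d\phi$.
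Hence
\begin{equation}\label{E_sectors}
E|_{\XX_1}=\Delta_L-2\kappa,\qquad E|_{\XX_2}=-\tfrac12\Delta_L,\qquad\nabla_0^2\delta\delta|_{\XX_2}=\Delta_L\left(\tfrac34\Delta_L-\kappa\right),
\end{equation}
and $E$ and $\nabla^2_0\delta\delta$ vanish on the remaining summands.
In particular $E$ is invertible on $\XX_1\oplus\XX_2$.
We write $\Pi$ for the orthogonal projection of $\Gamma(S^2_0)\oplus\Omega^3(M)$ onto
\[
\XX=\XX_1\oplus\XX_2\oplus\Omega^3(M).
\]

\begin{Def}
Let $\Iso$ be the group of orientation preserving isometries of $g_0$ which lift to the spin structure.
We call $g_0$ {\it non-degenerate} if no non-zero element of $\NN$ is invariant under $\Iso$.
\end{Def}

For the round sphere and for Einstein metrics of negative sectional curvature one even has $\NN=0$, see \cite[Sect.~12.H]{Be}.

\subsection{The First Variation}

For the moment $g_0$ may be any metric.
All bundles, the connection $\nabla$ and the measure $dx$ refer to $g_0$.
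The metrics with the same volume form are $g_k=g_0(A^{-1}\cdot,A^{-1}\cdot)$, where $A=e^k$ and $k\in\Gamma(S^2_0)$.
For $u=(k,b)\in\Gamma(S^2_0)\oplus\Omega^3(M)$ we consider the symmetric operator
\begin{equation}\label{Du}
D_u\psi=\sum_ie_i\cdot\nabla_{Ae_i}\psi+\tfrac12(\dv A)\cdot\psi+b\cdot\psi .
\end{equation}

\begin{lemma}\label{param}
The Dirac operator of $(g_k,T)$ is unitarily equivalent to $D_u$ with $b=\tfrac32T(A\cdot,A\cdot,A\cdot)+\beta(k)$.
The $3$-form $\beta(k)$ depends pointwise smoothly on $k$ and linearly on $\nabla k$, and it vanishes to second order at $k=0$.
\end{lemma}
\begin{pf}
We identify the spinor bundles of $g_k$ and $g_0$ by the lift of $A$ as in \cite{BG}.
This is unitary because the volume forms agree.
It turns $D^{g_k}$ into a symmetric operator which differs from $D_{(k,0)}$ by an odd section $\beta(k)$ of $\Cl(M)$, linear in $\nabla k$.
By \eqref{threeforms} this is a $3$-form.
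According to \cite{BG} the derivative of $D^g$ in a tracefree direction $h$ is $-\tfrac12\sum_ie_i\cdot\nabla_{he_i}-\tfrac14\dv h$.
For $h=-2k$ this is also the derivative of \eqref{Du}, so $\beta$ has no linear term.
\end{pf}

Thus $u$ parametrises all pairs $(g,T)$ with the given volume form.
We put
\[
\eps=\Lambda^{-1},\qquad S_\eps(u)=4\pi^2\eps^4\Tr F(\eps^2D_u^2),\qquad\varphi(\lambda)=2\lambda F'(\lambda^2).
\]
For an operator $K$ with continuous kernel let $(\dg K)(x)=16\pi^2\eps^4K(x,x)$, and set
\[
\rho=\dg\varphi(\eps D_u),\qquad\tau=\dg\big(\eps\nabla\varphi(\eps D_u)\big).
\]
As $\varphi$ is real and odd, $\rho$ is a $3$-form by \eqref{threeforms}.
The derivative of $\Tr F(\eps^2D_u^2)$ is $\Tr\big(\eps\dot D_u\,\varphi(\eps D_u)\big)$, and $\dot D_u-\dot b$ is the symmetric part of $\sum_i\dot Ae_i\cdot\nabla_{e_i}$.
So the $L^2$-gradient is
\begin{equation}\label{gradient}
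\grad S_\eps(u)=\big(\ell(\tau),\,\eps\rho\big),\qquad\langle\ell(\tau),\dot k\rangle=\tfrac14\operatorname{Re}\sum_i\tr_\Sigma\big(\dot Ae_i\cdot\tau(e_i)\big).
\end{equation}
The bundle map $\ell$ depends pointwise smoothly on $k$.

Let $h$ be a Schwartz function on $[0,\infty)$.
By Lemma~\ref{calculus} the sections $\rho$, $\tau$ and $\dg h(\eps^2D_u^2)$ are smooth in $\eps\in[0,1]$, and the Taylor coefficients of the last one are continuous in $h$.
Since the functions $e^{-ts}$ span a dense subspace, the heat kernel expansion with its local coefficients $\alpha_{2j}$ gives the familiar formula (compare \cite{EGV})
\begin{equation}\label{local}
\dg h(\eps^2D_u^2)\sim16\pi^2\sum_{j\ge0}\eps^{2j}c_j(h)\,\alpha_{2j}(D_u^2),
\end{equation}
where $c_0(h)=\int_0^\infty sh\,ds$, $c_1(h)=\int_0^\infty h\,ds$ and $c_{j+2}(h)=(-1)^jh^{(j)}(0)$.
Lemma~\ref{calculus} allows additional parameters, and therefore
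\begin{equation}\label{expansion}
\grad S_\eps\sim\sum_{j\ge1}\eps^{2j}\grad S^{(j)},\qquad S^{(j)}(u)=4\pi^2c_j(F)\,a_{2j}(D_u^2).
\end{equation}
Both expansions hold in $C^\infty$, uniformly for $(g_0,u)$ in compact subsets of $C^\infty$, and they may be differentiated in $u$.
From \eqref{heat} we get
\begin{equation}\label{S1}
S^{(1)}(u)=F_2\int_M\left(-\tfrac1{12}R^{g_k}+2|b-\beta(k)|^2\right)dx,\qquad\grad S^{(1)}(0,b)=F_2\left(-\tfrac16\ric_0,\,4b\right).
\end{equation}

From now on $g_0$ is Einstein.
Then $u=0$ is critical for $S^{(1)}$, with Hessian $\tfrac16F_2E\oplus4F_2$.

\begin{lemma}\label{formal}
There are $\Iso$-invariant $u_\eps\in\XX$, smooth in $\eps\in[0,1]$ and with an even Taylor series at $\eps=0$, such that
$u_\eps=\OO(\eps^4)$ and $\Pi\grad S_\eps(u_\eps)=\OO(\eps^\infty)$ in $C^\infty$.
If $F$ is constant near $0$ one can take $u_\eps=0$.
\end{lemma}
\begin{pf}
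The Hessian of $S^{(1)}$ is invertible on $\XX$.
Hence $\sum_j\eps^{2j-2}\,\Pi\grad S^{(j)}(u)=0$ has a unique solution among the formal power series in $\eps^2$ with coefficients in $\XX$ and without constant term.
It is invariant, and we sum it by Borel's lemma.
Einstein metrics are critical for $\int_M\|C^g\|^2dx$, see \cite[Sect.~4.H]{Be}.
So $\grad S^{(2)}(0)=0$ by \eqref{heat}, and there is no term in $\eps^2$.
If $F$ is constant near $0$, then $S^{(j)}=0$ for $j\ge3$.
\end{pf}

\subsection{Removing the Loss of Derivatives}

We look for solutions $u=u_\eps+(k,a/\eps)$ with a new unknown $v=(k,a)$.
The gradient of $S_\eps$ with respect to $v$ is $\EE(v)=(\ell(\tau),\rho)$.
We use the ordinary Sobolev spaces
\[
X^s=H^{s+1}(S^2_0)\oplus H^s(\Lambda^3),\qquad Y^s=H^{s+1}(S^2_0)\oplus H^{s+2}(\Lambda^3)
\]
with integer $s$.
Constants may depend on $s$ but not on $\eps$.
The linearised equations will be invertible from $X^s$ to $Y^s$.
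But for $v\in X^s$ the eigenspinors only lie in $H^{s+1}$, so $\EE(v)$ only lies in $Y^{s-1}$.
We repair this by expressing spinors in an almost harmonic frame, much as one uses harmonic coordinates for the Ricci curvature.

Let $\DD_u$ be the operator \eqref{Du} acting on sections of $\Cl(M)$ by left multiplication, and let $\DD=\DD_{u_\eps}$.
We put
\[
r(\lambda)=\frac{\lambda}{1+\lambda^2},\qquad Q=\eps\,r(\eps\DD),\qquad U=\big(\id+Q(\DD_u-\DD)\big)^{-1}1 .
\]
The operators $Q:H^s\to H^{s+1}$ are uniformly bounded.
Hence for $s\ge3$, small $c>0$ and $\|v\|_{X^s}<c\eps$ the even section $U$ of $\Cl(M)$ is well defined and close to $1$ in $H^{s+1}$.
It depends smoothly on $v$, and $U=1$ for $v=0$.
We define
\begin{equation}\label{modified}
\widetilde\EE(v)=\Big(\ell\big(\tau-\eps(\nabla U)U^{-1}\rho\big),\;U^{-1}\rho\,(U^{-1})^*\Big).
\end{equation}
Its second component is a $3$-form by \eqref{threeforms}.
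{\it Whenever the second component of $\EE(v)$ or of $\widetilde\EE(v)$ vanishes, one has $\widetilde\EE(v)=\EE(v)$.}

\begin{prop}\label{nonlinear}
For $s\ge3$ there are $c,n>0$ such that, for small $\eps$, the map $\widetilde\EE$ is smooth from $\{\|v\|_{X^s}<c\eps\}$ to $Y^s$ and its first two derivatives are bounded by $\eps^{-n}$.
It is jointly smooth in $v$ and $\eps>0$.
\end{prop}
\begin{pf}
We call a map from this ball into a Banach space {\it moderate} if it is smooth in $(v,\eps)$ and each of its derivatives in $v$ is bounded by a power of $\eps^{-1}$.
For $0\le j\le s$ the operator $D_u-D_0:H^{j+1}\to H^j$ is small.
So $D_u$ is selfadjoint with domain $H^1$, and $R_u=(D_u+i)^{-1}:H^j\to H^{j+1}$ is moderate.

From $U=1-Q(\DD_u-\DD)U$ and $\id-\DD Q=(\id+\eps^2\DD^2)^{-1}$ we obtain
\[
\DD_uU=\DD1+(\id+\eps^2\DD^2)^{-1}(\DD_u-\DD)U .
\]
Thus $\DD_uU$ is moderate with values in $H^{s+1}$, which is one derivative better than expected.
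The Leibniz rule reads
\[
D_u(U\psi)=D_u'\psi+(\DD_uU)\psi,\qquad D_u'=\sum_ie_i\cdot U\,\nabla_{Ae_i}.
\]
The coefficients of $D'_u-D_0$ are small in $H^{s+1}$, so $D'_u+i:H^{j+1}\to H^j$ is invertible for $0\le j\le s+1$.
Consequently
\[
U^{-1}R_u=(D_u'+i)^{-1}\big(\id-iR_u+(i-\DD_uU)\,U^{-1}R_u\big)
\]
is moderate from $H^{s+1}$ to $H^{s+2}$, and $B_u=U^{-1}R_u^{s+2}$ is moderate from $L^2$ to $H^{s+2}$.

Let $f(\lambda)=(\lambda+i)^5(1+\lambda^2)^{s+2}\varphi(\eps\lambda)$.
Its Schwartz seminorms are bounded by powers of $\eps^{-1}$.
The derivatives of $(D_u-\zeta)^{-1}$ in $u$ are bounded on $L^2$ by powers of $(1+|\zeta|)/|\operatorname{Im}\zeta|$, so $f(D_u)$ is moderate on $L^2$ by the Helffer-Sj\"ostrand formula \cite[Thm.~8.1]{DS}.
The embedding $H^1\subset L^2$ lies in the Schatten class of exponent $5$.
Hence $R_u^5f(D_u)$ is moderate with values in the trace class.
Now
\[
\widetilde K=U^{-1}\varphi(\eps D_u)(U^{-1})^*=B_u\,R_u^5f(D_u)\,B_u^*,\qquad
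\widetilde\EE(v)=\Big(\ell\big(U\dg(\eps\nabla\widetilde K)\,U^*\big),\,\dg\widetilde K\Big).
\]
Let $B,B':L^2\to H^t$ be bounded, $t\ge3$, and let $K$ be of trace class.
Since $H^t$ is an algebra, the singular value decomposition of $K$ gives $\|\dg(BKB'^*)\|_{H^t}\le C\|B\|\,\|K\|_{\tr}\|B'\|$.
We apply this trilinear estimate with $t=s+1$ and $t=s+2$ and find that $\widetilde\EE$ is moderate with values in $Y^s$.
\end{pf}

The proof also shows that $S_\eps$ is smooth on this ball.
By density its gradient is still $\EE$.

\section{The Second Variation and its Resonances}

\subsection{The Linearised Equations}

Let $L=d\widetilde\EE(0)$, and let $\HH=d\EE(0)$ be the Hessian of $S_\eps$, which is symmetric.
We use the classes $\Psi^m$ of semiclassical operators from Appendix~\ref{appA}.

\begin{prop}\label{linear}
With respect to $v=(k,a)$ we have
\begin{equation}\label{orders}
L\in\begin{pmatrix}\Psi^0&\Psi^{-1}\\ \Psi^{-1}&\Psi^{-2}\end{pmatrix},
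\end{equation}
and $L-L^*$ is negligible.
With $z=|\xi|^2$ the principal symbol of $L$ is the Hermitian form
\begin{equation}\label{symbol}
p_1(z)\left(z|k|^2-2|k\xi|^2\right)+p_2(z)\,|\langle k\xi,\xi\rangle|^2+p_3(z)\,|a|^2+p_4(z)\,|\xi\wedge a|^2 .
\end{equation}
\end{prop}
\begin{pf}
Let $P=\eps D_{u_\eps}$.
The derivatives of $P$ and $U$ in the direction $v$ are
\[
\dot P=\sum_i\dot Ae_i\cdot\eps\nabla_{e_i}+w,\qquad\dot U=-r(\eps\DD)w,\qquad\mbox{where }w=\tfrac\eps2\dv\dot A+a .
\]
From \eqref{modified} we get
\begin{equation}\label{LH}
\HH v=\big(\ell(\dot\tau)+\dot\ell(\tau),\,\dot\rho\big),\qquad Lv=\HH v-\big(\ell(\eps(\nabla\dot U)\rho),\;\dot U\rho+\rho\,\dot U^*\big).
\end{equation}
We say that an operator has {\it weight} $m$ if it acts on $k$ as an element of $\Psi^{m+1}$ and on $a$ as an element of $\Psi^m$.
So $w$ has weight $0$, while $\dot A$ and $\dot\ell(\tau)$ have weight $-1$.
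We must show that the two components of $Lv$ have weights $-1$ and $-2$.

By Lemma~\ref{derivative} the derivative of $\varphi(P)$ is $K+K^*$ with
\[
K=-r(P)\,\dot P\,\varphi(P)+\sum_nq_n(P)\,\dot P\,h_n(P),\qquad q_n(P)\in\Psi^{-2},\quad h_n(P)\in\Psi^{-\infty}.
\]
We absorb the derivatives $\eps\nabla_{e_i}$ in $\dot P$ into the smoothing factors on their right and apply Lemma~\ref{diagonal} term by term.
In a local frame $r(P)$ and $r(\eps\DD)$ have the same symbol up to order $-2$.
This gives
\[
\dg K\equiv\dot U\rho\;\mbox{ modulo weight $-2$},\qquad\dg(\eps\nabla K)\equiv\eps(\nabla\dot U)\rho\;\mbox{ modulo weight $-1$},
\]
and $\dg\big(K(\eps\nabla)^*\big)$ has weight $-1$.
The contributions of $K^*$ to $\dot\rho$ and $\dot\tau$ are the pointwise adjoints of $\dg K$ and $\dg\big(K(\eps\nabla)^*\big)$.
So the terms of too high weight cancel in \eqref{LH}, and \eqref{orders} follows.

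By Lemma~\ref{formal} the form $\rho$ vanishes to infinite order at $\eps=0$.
Hence $L-\HH$ is negligible, and so is $L-L^*$.
The principal symbol of $\HH$ is computed in Lemma~\ref{symbol_lemma}.
\end{pf}

Negligible operators of type \eqref{orders} are $\OO(\eps^\infty)$ from $X^s$ to $Y^s$.
So for the rest of this section we replace $L$ by $\tfrac12(L+L^*)$.

Let $\Delta$ be the direct sum of $\Delta_L$ and the Hodge Laplacian, plus a constant chosen so that $\Delta\ge1$.
With $Z=\eps^2\Delta$ we define a model operator and a weight by
\begin{align*}
L^0&=\big(p_1(Z)\,\eps^2E+p_2(Z)\,\eps^4\nabla_0^2\delta\delta\big)\oplus\big(p_3(Z)+p_4(Z)\,\eps^2\delta d\big),\\
W&=Z^{1/2}(1+Z)^{-1/2}\oplus(1+Z)^{-1/2}.
\end{align*}
They are selfadjoint, commute with $\Delta$ and preserve $\XX_1$, $\XX_2$ and $\Omega^3(M)$.
On the $L^2$-closure of $\XX$ we consider
\[
\widehat L=W^{-1}\Pi L\,W^{-1},\qquad\widehat L^0=W^{-1}L^0W^{-1}.
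\]
By \eqref{E_sectors} we have $L^0=\eps^2\Delta_L\big(p_0(Z)+\OO(\eps^2)\,p_2(Z)\big)$ on $\XX_2$, where $p_0=-\tfrac12p_1+\tfrac34zp_2$.
So Lemma~\ref{factors} shows that $\widehat L^0$ is uniformly bounded and that, for small $\eps$ and some $c>0$,
\begin{equation}\label{model}
\widehat L^0|_{\XX_1}=(1+Z)\,p_1(Z)\,E\Delta^{-1},\qquad\widehat L^0|_{\XX_2}\le-c,\qquad\widehat L^0|_{\Omega^3(M)}\ge c .
\end{equation}
Here $E\Delta^{-1}$ does not depend on $\eps$ and has a bounded inverse on $\XX_1$.
The next lemma compares $L$ with its model at all frequencies at once.

\begin{lemma}\label{comparison}
In the operator norm on $L^2$ one has $\widehat L=\widehat L^0+\OO(\eps)$.
\end{lemma}
\begin{pf}
By Lemmas~\ref{calculus} and \ref{factors} the operator $L^0$ is of type \eqref{orders} with principal symbol \eqref{symbol}.
Hence $L=L^0+\eps L^1$ with a symmetric $L^1$ of type \eqref{orders}.
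We have to bound the entries of $W^{-1}L^1W^{-1}$.
For $L^1_{22}\in\Psi^{-2}$ this is immediate.

For fixed smooth $k$, the differentiated expansion \eqref{expansion} and $u_\eps=\OO(\eps^4)$ give
\[
L(k,0)=\big(\tfrac16F_2\,\eps^2Ek,\,0\big)+\OO(\eps^3)\quad\mbox{in }C^\infty .
\]
The same holds for $L^0$ because $p_1(0)=\tfrac16F_2$.
Thus $L^1(k,0)=\OO(\eps^2)$.
Let $p$ be a local symbol of $L^1_{11}$ or $L^1_{21}$.
Testing with localised plane waves yields $p(x,\eps\xi,\eps)=\OO(\eps^2)$ for each $\xi$, so $p$ vanishes to second order at $(\xi,\eps)=(0,0)$.
Therefore $p=\sum_{|\alpha|\le2}p_\alpha\,\xi^\alpha\eps^{2-|\alpha|}$ with symbols $p_\alpha$ of the same order as $p$.
It follows that
\[
\|L^1_{11}k\|+\|(1+Z)^{1/2}L^1_{21}k\|\le C\min\big(\|k\|,\|Zk\|\big).
\]
Splitting $k$ into its spectral parts with $Z\le1$ and $Z>1$, we may replace the right hand side by $C\|W^2k\|$.
This bounds $W^{-1}L^1_{21}W^{-1}$ and its adjoint $W^{-1}L^1_{12}W^{-1}$.
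Finally, $W^{-1}L^1_{11}W^{-1}$ is selfadjoint and similar to $L^1_{11}W^{-2}$, so its norm is at most $\|L^1_{11}W^{-2}\|\le C$.
\end{pf}

\subsection{Non-Resonant Scales}

The function $p_1$ always has a zero (Lemma~\ref{factors}).
So \eqref{model} gives no lower bound for those modes in $\XX_1$, the gravitons, whose frequency is close to such a zero.

\begin{prop}\label{inverse}
Let $F$ be admissible and $N\ge6$.
There is a set $\RR_N\subset(0,1]$, whose part in $(0,\eps]$ has measure $\OO(\eps^{N-3})$, with the following property.
For every $s\ge-1$ there is an $n$ such that $\Pi L:\Pi X^s\to\Pi Y^s$ has an inverse of norm at most $\eps^{-n}$ for all sufficiently small $\eps\notin\RR_N$.
\end{prop}
\begin{pf}
The zeros $z_l$ of $p_1$ are positive and finite in number by Lemma~\ref{factors}.
Let $\sigma(z)=zp_1(z)$.
We choose $\vartheta>0$ such that the intervals $|z-z_l|\le4\vartheta$ are disjoint and contain neither $0$ nor a zero of $\sigma'$.

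{\it Step 1: the exceptional set.}
We divide $(0,1]$ into intervals $J=[q\eps_1,\eps_1]$ with a fixed $q<1$.
For each $J$ let $\VV_l\subset\XX$ be spanned by the eigensections of $\Delta$ whose eigenvalue $\nu$ satisfies $|\eps_1^2\nu-z_l|\le3\vartheta$.
If $q$ is close to $1$, then for all $\eps\in J$ this space contains all modes with $|\eps^2\nu-z_l|\le2\vartheta$ and only modes with $|\eps^2\nu-z_l|\le4\vartheta$.
By Weyl's law $\dim\VV_l=\OO(\eps_1^{-4})$.

Let $L_l(\eps)$ be the compression of $L$ to $\VV_l$.
As $L^1$ and $\eps\partial_\eps L^1$ are uniformly bounded on $L^2$, we have
\[
L_l=L^0+\OO(\eps),\qquad\eps\partial_\eps L_l=\eps\partial_\eps L^0+\OO(\eps).
\]
On $\VV_l$ the operators $W^{\pm1}$ and $\eps\partial_\eps L^0$ are uniformly bounded, and on $\VV_l\cap\XX_1$ we have $\eps\partial_\eps L^0=2Z\sigma'(Z)+\OO(\eps^2)$.
Let $y$ be a unit eigenvector of $L_l$ with eigenvalue $\mu$.
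By \eqref{model} its components in $\XX_2$ and $\Omega^3(M)$ are $\OO(|\mu|+\eps)$.
So if $|\mu|$ and $\eps$ are small, $\langle\partial_\eps L_l\,y,y\rangle$ has the sign of $\sigma'(z_l)$ and modulus at least $c/\eps$.

The ordered eigenvalues of $L_l$ are Lipschitz functions of $\eps$, and almost everywhere their derivatives are of the form $\langle\partial_\eps L_l\,y,y\rangle$.
Near $0$ they therefore move in one direction only, and each lies in $[-\eps_1^N,\eps_1^N]$ on a subinterval of $J$ of length $\OO(\eps_1^{N+1})$.
Let $\RR_N$ be the union of all these subintervals.
Its part in $J$ has measure $\OO(\eps_1^{N-3})$, and we sum over $J$.

{\it Step 2: the estimate in $L^2$.}
Let $\eps\notin\RR_N$ and $\widehat Ly=y'$.
Consider smooth functions $\chi$ which vanish near all $z_l$ and equal $1$ outside a compact subset of $(0,\infty)$.
We write $\chi$ for $\chi(Z)$.
For each $\chi$ there is a $\chi_1$ of the same kind which equals $1$ near the support of $\chi$.
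By Lemma~\ref{calculus} the operator $\chi L(1-\chi_1)\in\Psi^{-\infty}$ is negligible.
With \eqref{model} and Lemma~\ref{comparison} we get
\[
\|\chi y\|\le C\|\chi\widehat L^0\chi_1y\|\le C\|y'\|+C\eps\|\chi_1y\|+\OO(\eps^\infty)\|y\| .
\]
Iterating this we obtain
\begin{equation}\label{elliptic}
\|\chi y\|\le C\|y'\|+C\eps^{N+1}\|y\| .
\end{equation}
Let $\theta_l$ be supported in $|z-z_l|<2\vartheta$ and equal to $1$ for $|z-z_l|\le\vartheta$.
If $1-\chi$ is supported within distance $\vartheta/2$ of the zeros, then $[\widehat L,\theta_l](1-\chi)=\OO(\eps^\infty)$, again by Lemma~\ref{calculus}.
Hence $\widehat L\theta_ly=\theta_ly'+[\widehat L,\theta_l]y$ obeys the bound \eqref{elliptic} as well.
Since $\theta_ly\in\VV_l$ and $\eps\notin\RR_N$,
\[
\|\theta_ly\|\le C\eps^{-N}\|\widehat L\theta_ly\|\le C\eps^{-N}\|y'\|+C\eps\|y\| .
\]
Adding \eqref{elliptic} for $\chi=1-\sum_l\theta_l$ gives $\|y\|\le C\eps^{-N}\|y'\|$ for small $\eps$.
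As $\widehat L$ is selfadjoint, it is invertible.
This is the claim for $s=-1$.

{\it Step 3: higher norms.}
For $0<\eta\le1$ the operators $\Delta_\eta=\Delta^{(s+1)/2}(1+\eta\Delta)^{-(s+1)/2}$ have order $0$ and commute with $\Pi$.
They form a bounded family of order $s+1$ with scalar leading symbols.
So $[L,\Delta_\eta]:X^{s-1}\to Y^{-1}$ is bounded by a power of $\eps^{-1}$, uniformly in $\eta$.
Let $v\in\Pi X^{s-1}$ with $\Pi Lv\in Y^s$.
We apply Step 2 to $\Delta_\eta v$ and let $\eta\to0$.
This gives $v\in X^s$ and $\|v\|_{X^s}\le\eps^{-n}(\|\Pi Lv\|_{Y^s}+\|v\|_{X^{s-1}})$ for some $n$.
Induction on $s$ completes the proof.
\end{pf}

\section{Critical Points of the Spectral Action}

\subsection{Existence and Uniqueness}

We first show that solutions of the projected equations are smooth, and that the equations in the direction of $\GG$ are redundant.

\begin{lemma}\label{regularity}
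Let $\VV\subset\XX_1$ be finite dimensional, let $\Pi'$ be the orthogonal projection onto $\XX\cap\VV^\perp$, and let $y\in\VV$.
Put
\[
\FF(v)=\Pi'\,\widetilde\EE(y+\Pi'v)+(\id-\Pi')v
\]
for those $v\in X^s$, $s\ge3$, for which this is defined.
If $\FF(v)=0$ and $d\FF(v):X^s\to Y^s$ is invertible, then $v$ is smooth.
\end{lemma}
\begin{pf}
We use Angenent's parameter trick \cite{An}.
For a divergence free vector field $Y$ let $\Phi_t=\exp(t\nabla_Y)$ be the pull-back by parallel transport along its flow.
It is unitary on $L^2$, and it commutes with $\dg$ and with the pointwise algebraic operations.

The proof of Proposition~\ref{nonlinear} builds $\FF$ from smooth sections and fixed pseudodifferential operators, such as $\nabla$, $Q$ and $\Pi'$.
The map $\FF_t=\Phi_t\circ\FF\circ\Phi_{-t}$ is built in the same way from their translates and conjugates.
These are smooth in $t$ in all the norms used, because commutators with $\nabla_Y$ do not raise the order.
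So $\FF_t$ is jointly smooth near $(0,v)$.
By the implicit function theorem its nearby zeros form a smooth curve in $X^s$, which must be the continuous curve $\Phi_tv$.
Hence $\nabla_Y^jv\in X^s$ for all $j$.
Finitely many divergence free fields $Y_i$ span every tangent space, and $\sum_i\nabla_{Y_i}^{2j}$ is elliptic.
\end{pf}

\begin{lemma}\label{bianchi}
If $u=(k,b)$ is smooth, $k$ is sufficiently small in $C^1$ and $\grad S_\eps(u)\in\GG\oplus0$, then $u$ represents a critical point of $I_\Lambda$.
\end{lemma}
\begin{pf}
Write $\grad S_\eps(u)=(\LL_Yg_0,0)$ with $Y$ divergence free and orthogonal to the Killing fields.
The flow of $Y$ preserves the volume form and the spectrum.
It changes $k$ at a rate $\dot k$ with $\|\dot k+\tfrac12\LL_Yg_0\|\le C\|k\|_{C^1}\|Y\|_{H^1}$, and so
\[
0=\langle\LL_Yg_0,\dot k\rangle\le-\tfrac12\|\LL_Yg_0\|^2+C\|k\|_{C^1}\|Y\|_{H^1}\|\LL_Yg_0\| .
\]
Korn's inequality $\|Y\|_{H^1}\le C\|\LL_Yg_0\|$ now gives $\grad S_\eps(u)=0$.
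Every variation of $g_k$ which preserves the total volume is the sum of a tracefree one and the Lie derivative along a gradient field.
\end{pf}

\begin{thm}\label{main}
Let $M$ be a compact connected spin $4$-manifold without boundary, and let $F$ be a cut-off function.
\begin{enumerate}
\item[a)] Let $(g_j,T_j)$ be critical points of $I_{\Lambda_j}$ with $\Lambda_j\to\infty$.
If they converge in $C^\infty$ to a metric $g$ and a $3$-form $T$, then $g$ is Einstein and $T=0$.
\item[b)] Let $F$ be admissible, let $g_0$ be a non-degenerate Einstein metric, and let $m>0$.
There is a set $\RR\subset(0,\infty)$, whose part in $[\Lambda,\infty)$ has measure $\OO(\Lambda^{-m})$, such that for every $\Lambda\notin\RR$ the action $I_\Lambda$ has a smooth critical point $(g_\Lambda,T_\Lambda)$ with the volume form of $g_0$.
These critical points have an asymptotic expansion in powers of $\Lambda^{-2}$ in $C^\infty$, and
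\[
(g_\Lambda,T_\Lambda)=(g_0,0)+\OO(\Lambda^{-4}).
\]
If $F$ is constant near $0$, the error is $\OO(\Lambda^{-\infty})$.
\item[c)] Assume in addition that $\NN=0$.
Let $(g_j,T_j)$ be critical points of $I_{\Lambda_j}$ with the total volume of $g_0$, where $\Lambda_j\notin\RR$ and $\Lambda_j\to\infty$.
If they converge to $(g_0,0)$ in $C^\infty$, then for large $j$ they agree with $(g_{\Lambda_j},T_{\Lambda_j})$ up to a diffeomorphism.
\end{enumerate}
\end{thm}
\begin{pf}
a) We take $g_j$ as background metric, so that the gradient of $S_{\eps_j}$ vanishes at $(0,\tfrac32T_j)$.
We divide \eqref{expansion} by $\eps_j^2$ and pass to the limit.
By \eqref{S1} this gives $\ric_0=0$ and $T=0$.

b) Fix an integer $N\ge m+5$, and let $\FF$ be the map of Lemma~\ref{regularity} for $\VV=0$.
Let $s\ge3$.
By Propositions~\ref{nonlinear} and \ref{inverse} there is an $n$ such that $d^2\FF$ and $d\FF(0)^{-1}$ are bounded by $\eps^{-n}$ for small $\eps\notin\RR_N$.
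By Lemma~\ref{formal} we have $\FF(0)=\OO(\eps^\infty)$.
Hence
\[
v\mapsto v-d\FF(0)^{-1}\FF(v)
\]
is a contraction of the ball of radius $\eps^{2n+2}$ in $X^s$.
So $\FF$ has exactly one zero $v_\eps$ in this ball, $v_\eps=\OO(\eps^\infty)$, and $d\FF(v_\eps)$ is invertible.
We define $v_\eps$ by means of $s=3$.
It is smooth by Lemma~\ref{regularity}, and by uniqueness it is $\OO(\eps^\infty)$ in every $X^s$.

The equation $\FF(v_\eps)=0$ says that $v_\eps\in\XX$ and $\Pi\widetilde\EE(v_\eps)=0$.
In particular the second component of $\widetilde\EE(v_\eps)$ vanishes, so $\EE(v_\eps)=\widetilde\EE(v_\eps)$ lies in $\NN\oplus\GG$.
The construction is equivariant under $\Iso$.
By uniqueness $v_\eps$ is invariant, and so is $\EE(v_\eps)$.
As $g_0$ is non-degenerate, the component in $\NN$ vanishes, and Lemma~\ref{bianchi} yields a critical point.
Its asymptotics are those of Lemma~\ref{formal}.
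We let $\RR$ consist of a bounded interval and all $\Lambda$ with $\Lambda^{-1}\in\RR_N$.
Its part in $[\Lambda,2\Lambda]$ has measure $\OO(\Lambda^{5-N})$, and we sum over dyadic intervals.

c) We first fix the gauge.
For a small vector field $Y$ orthogonal to the Killing fields write $(\exp Y)^*g=g_0(e^{-2k}\cdot,\cdot)$.
If $g$ has the total volume of $g_0$, then $e^{-\tr k}-1$ has mean zero.
We map $Y\in H^{s+1}$ to this function and to the $\GG$-component of the tracefree part of $k$, both in $H^s$.
At $Y=0$ and $g=g_0$ the derivative is an isomorphism: it sends $\nabla\phi+Y'$ with $\dv Y'=0$ to $(\dv\nabla\phi,-\tfrac12\LL_{Y'}g_0)$.
So for $g=g_j$ and large $j$ there are zeros $Y_j$, which tend to $0$ in every $H^s$.
They are smooth, because they solve the overdetermined elliptic system $\tr k=0$, $d\delta k=0$.
After pulling back, $(g_j,T_j)$ is therefore represented by $u_j\in\XX$ with $u_j\to0$ in $C^\infty$.

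For large $s$ the map $\Pi\grad S^{(1)}$ is a diffeomorphism from a neighbourhood of $0$ in $\Pi X^s$ to one in $\Pi(H^{s-1}\oplus H^s)$.
We subtract the expansions \eqref{expansion} at $u_j$ and at $u_{\eps_j}$.
As the $\grad S^{(i)}$ are differential operators, for every $\nu$ there is an $s'$ with
\[
\|u_j-u_{\eps_j}\|_{X^s}\le C\eps_j^2\,\|u_j-u_{\eps_j}\|_{X^{s'}}+C\eps_j^\nu .
\]
Iteration gives $u_j-u_{\eps_j}=\OO(\eps_j^\infty)$.
So for large $j$ the corresponding $v$ is a zero of $\FF$ in the ball of part b), and it equals $v_{\eps_j}$.
\end{pf}

\subsection{Resonant Solutions and Solutions with Torsion}

On the round sphere $(g_0,0)$ is critical for every $\Lambda$, since there are no non-zero invariant tracefree symmetric tensors or $3$-forms.
The formal solution of Lemma~\ref{formal} is $u_\eps=0$, and we have $L=\HH$.
Nevertheless there are other solutions nearby, so the condition $\Lambda_j\notin\RR$ in Theorem~\ref{main}c) cannot be dropped.

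\begin{prop}\label{sphere}
Let $F$ be log-concave.
There are $\Lambda_j\to\infty$ and smooth critical points $(g_j,T_j)$ of $I_{\Lambda_j}$ on $S^4$, with the volume form of the round metric $g_0$, which converge to $(g_0,0)$ in $C^\infty$ and none of which is an Einstein metric with zero torsion.
\end{prop}
\begin{pf}
By Lemma~\ref{factors} the function $p_1$ has a single zero $z_1$.
Fix a large $s$.
Let $J$ and $\VV_1$ be as in the proof of Proposition~\ref{inverse}, with $\eps_1$ small, and put $\VV=\VV_1\cap\XX_1$.
By \eqref{model} and Lemma~\ref{comparison} the compression of $\widehat L$ to $\XX\cap\VV^\perp$ has a uniformly bounded inverse for {\it all} $\eps\in J$.
Step 3 of that proof gives invertibility in the higher norms.
So for small $y\in\VV$ the map $\FF$ of Lemma~\ref{regularity} has a zero $v(y,\eps)$, which depends smoothly on $(y,\eps)$, vanishes for $y=0$ and is a smooth section.

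At $y+v(y,\eps)$ we have $\widetilde\EE=\EE$ and $\Pi'\EE=0$.
Let $f_\eps(y)$ be the value of $S_\eps$ there.
Then $\grad f_\eps$ is the $\VV$-component of $\EE$, and by Lemma~\ref{bianchi} the critical points of $f_\eps$ give critical points of $I_\Lambda$.
The origin is one of them.
The Hessian there is the Schur complement of $\Pi L$ on $\VV$.
It equals $Zp_1(Z)+\OO(\eps)$, and it is invertible for $\eps\notin\RR_N$.

Choose $\eps',\eps''\notin\RR_N$ in the first and in the last third of $J$.
The eigenvalues of $\Delta_L$ on $\XX_1$ are $l(l+3)+6$, $l\ge2$, see \cite{Bo}.
So the eigenvalues of $Z$ on $\VV$ have gaps $\OO(\eps)$, and one of them lies below $z_1-c$ for $\eps'$ and above $z_1+c$ for $\eps''$.
All eigenvalues of $Z$ on $\VV$ increase by at least $c$ from $\eps'$ to $\eps''$.
Hence the Morse index of the origin is larger for $f_{\eps''}$ than for $f_{\eps'}$.

If the origin were the only critical point of $f_\eps$ in a fixed ball for all $\eps\in J$, its critical groups would not depend on $\eps$, and these two indices would agree \cite[Chap.~8]{MW}.
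So there are critical points $u\ne0$ in $\XX$ with $\eps\in J$ which are arbitrarily small in $X^s$.
They are not critical for $S^{(1)}$, because $\Pi\grad S^{(1)}$ is injective near $0$.
Now let $s\to\infty$ and $\eps_1\to0$.
\end{pf}

Next we let $g_0$ be the Ricci-flat K\"ahler metric in the hyperplane class of the Schur quartic
\begin{equation}\label{schur}
M=\left\{x_0^4+x_0x_1^3+x_2^4+x_2x_3^3=0\right\}\subset\C P^3 .
\end{equation}
It is non-degenerate by Lemma~\ref{quartic}.

\begin{prop}\label{k3}
Let $F$ be admissible with $F'(0)\ne0$, for instance $F(s)=e^{-s}$.
Then the critical points of Theorem~\ref{main}b) on the K3 surface \eqref{schur} have $T_\Lambda\ne0$ for all large $\Lambda\notin\RR$.
\end{prop}
\begin{pf}
Let $\omega^g$ be the volume form.
For a real function $\theta$ the anticommutator $\{D,\theta\,\omega^g\}=d\theta\cdot\omega^g$ is a $3$-form, hence a variation of the torsion.
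At a critical point we therefore have $\Tr\big(\theta\,\omega^gD\varphi(\eps D)\big)=0$ for all $\theta$, i.e.
\[
\tr_\Sigma\big(\omega^g\dg h(\eps^2D^2)\big)=0\qquad\mbox{for }h(s)=sF'(s).
\]
Suppose that $T_\Lambda=0$ along a sequence $\Lambda\to\infty$, and insert \eqref{local}.
The coefficients $\alpha_0$ and $\alpha_2$ are then multiples of the identity and drop out.
Moreover $c_2(h)=0$ and $c_3(h)=-F'(0)\ne0$.
In the limit we get $\tr_\Sigma(\omega^{g_0}\alpha_6)\equiv0$ for the Dirac operator of $g_0$, which contradicts Lemma~\ref{chiral}.
\end{pf}

We close with some remarks on what has and has not been shown.

\begin{rem}\label{rem_first}
Our solutions are also critical for the two actions of $D^*D$ and $P^+D^*D$ in \cite[Sect.~3.1]{PS2}, varied over all orthogonal connections.
Torsion of Cartan type does not enter $D$.
Vectorial torsion $V$ changes $D^*D$ at the rate $\tfrac32[V,D]$, which has zero trace against $F'(\eps^2D^2)$.
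The same is true for $\omega^g[V,D]=\{D,\omega^gV\}$, because $\omega^gV$ is a $3$-form.
For $V=0$ the chiral action differs from $\tfrac12I_\Lambda$ by a multiple of the index.
\end{rem}

\begin{rem}
The Taylor expansions $p_1=\tfrac16F_2-\tfrac1{20}F_0z+\OO(z^2)$ and $p_3=4F_2-\tfrac23F_0z+\OO(z^2)$ agree with the coefficients in \eqref{heat}.
Both truncations have a positive zero.
The second one belongs to the Proca equation for the torsion in \cite{PS1}.
It disappears in the full action, since $p_3>0$.
In contrast, $p_1$ has a zero for every cut-off function.
\end{rem}

\begin{rem}\label{rem_last}
The equation $\rho=0$ is what allows us to replace $\EE$ by $\widetilde\EE$.
So the proof does not apply if the torsion is set to zero before the variation, and we do not know whether Theorem~\ref{main}b) holds in that case.
Nor do we know whether solutions near $g_0$ exist for all large $\Lambda\in\RR$.
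Gauge and Higgs fields are not treated here.
\end{rem}

\appendix

\section{Semiclassical Operators}\label{appA}

\subsection{The Functional Calculus}

We use the calculus of \cite{DS} and \cite[Chap.~14]{Zw}, with smooth dependence on the small parameter.
A symbol of order $m$ is a smooth matrix valued function $p(x,\xi,\eps)$, $\eps\in[0,1]$, with
\[
|\partial_\eps^j\partial_x^\alpha\partial_\xi^\beta p|\le C_{j\alpha\beta}\,(1+|\xi|)^{m-|\beta|}.
\]
A family of operators belongs to $\Psi^m$ if its localisations to charts have kernels $(2\pi\eps)^{-4}\int e^{i\langle x-y,\xi\rangle/\eps}p(x,\xi,\eps)\,d\xi$, and if off the diagonal its kernel is smooth in $(x,y,\eps)$ and vanishes to infinite order at $\eps=0$.
Its {\it principal symbol} is $p(x,\xi,0)$.
We call it {\it negligible} if its local symbols vanish to infinite order at $\eps=0$.

The usual rules hold for products and adjoints.
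If $P\in\Psi^m$, then $(1+Z)^{t/2}P(1+Z)^{-(t+m)/2}$ is uniformly bounded on $L^2$ for every $t$, and $\eps\partial_\eps P\in\Psi^m$.
If the principal symbol vanishes, then $P\in\eps\Psi^m$.
By $\overline\R=\R\cup\{\infty\}$ we denote the real projective line.

\begin{lemma}\label{calculus}
Let $P$ be $\eps^d$ times a selfadjoint elliptic differential operator of order $d$ whose coefficients are smooth in $\eps\in[0,1]$, and let $p$ be its principal symbol.
If $q\in C^\infty(\overline\R)$ vanishes to order $j\ge0$ at $\infty$, then $q(P)\in\Psi^{-jd}$, depending continuously on $q$.
The principal symbol is $q(p)$, and at $(x,\xi)$ the Taylor series in $\eps$ of a local symbol depends only on $q$ near the spectrum of $p(x,\xi)$.
The estimates are uniform for coefficients in compact subsets of $C^\infty$, and smooth dependence on further parameters is preserved.
\end{lemma}
\begin{pf}
This is the argument of \cite[Chap.~8]{DS}.
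Let $p_\eps$ be the part of degree $d$ of the symbol of $P$.
For $\zeta\notin\R$ the parametrix construction starting from $(p_\eps-\zeta)^{-1}$ gives $(P-\zeta)A_N=\id-\eps^NB_N$ with $A_N\in\Psi^{-d}$ and $B_N\in\Psi^{-N}$.
Each seminorm of $A_N$ and $B_N$ is bounded by a power of $|\zeta|+|\operatorname{Im}\zeta|^{-1}$.
We have
\[
(P-\zeta)^{-1}=A_N+\eps^N(P-\zeta)^{-1}B_N .
\]
By selfadjointness and the elliptic estimates, the kernel of the last term and its first $\nu$ derivatives in $(x,y,\eps)$ are $\OO(\eps^\nu)$, with the same kind of bound in $\zeta$, where $\nu\to\infty$ as $N\to\infty$.
So $(P-\zeta)^{-1}\in\Psi^{-d}$ with such bounds.

The Helffer-Sj\"ostrand formula now bounds each seminorm of $q(P)$ in $\Psi^0$ by a Schwartz seminorm of $q$.
Any $q\in C^\infty(\overline\R)$ is a polynomial in $(\lambda+i)^{-1}$ plus a function for which this Schwartz seminorm is finite.
This settles $j=0$, and for $j>0$ we factor out $(P+i)^{-j}$.
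The Taylor coefficients of the symbol of the resolvent are rational in $\zeta$ with poles on the spectrum of $p(x,\xi)$, which gives the statements on symbols.
Parameters are carried along unchanged.
\end{pf}

\subsection{Restriction to the Diagonal}

\begin{lemma}\label{diagonal}
Let $P_1\in\Psi^m$ and $P_2\in\Psi^{-\infty}$.
The operator $w\mapsto\dg(P_1wP_2)$ on endomorphism fields belongs to $\Psi^m$ and depends continuously on $P_1$ and $P_2$.
Its principal symbol is
\[
w\mapsto\pi^{-2}\int\sigma_1(x,\xi+\eta)\,w\,\sigma_2(x,\eta)\,d\eta,
\]
where $\sigma_1,\sigma_2$ are the principal symbols of $P_1,P_2$.
In a local frame it agrees modulo $\Psi^{m-1}$ with $w\mapsto(P_1w)\dg P_2$, where $P_1$ acts on the columns of $w$.
\end{lemma}
\begin{pf}
Its kernel is $w\mapsto P_1(x,y)\,w\,P_2(y,x)$, which behaves as required off the diagonal.
In a volume preserving chart let $\sigma_1$ be the full symbol of $P_1$, and write $P_2(y,x)=(2\pi\eps)^{-4}\int e^{i\langle y-x,\eta\rangle/\eps}\sigma_2(x,\eta,\eps)\,d\eta$.
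Inserting $w(y)=e^{i\langle y,\xi\rangle/\eps}w$ shows that the displayed formula holds exactly for the full symbols.
As $\sigma_2$ decays rapidly in $\eta$, Peetre's inequality shows that it defines a symbol of order $m$.
Likewise $\sigma_1(x,\xi+\eta)-\sigma_1(x,\xi)$ has order $m-1$, with seminorms of polynomial growth in $\eta$.
Finally $\pi^{-2}\int\sigma_2\,d\eta=\dg P_2$.
\end{pf}

We write $f^{[1]}(\lambda,\mu)=(f(\lambda)-f(\mu))/(\lambda-\mu)$ for divided differences.

\begin{lemma}\label{derivative}
Let $h_n$ be the Hermite functions.
There are real functions $q_n$, with $(1+\lambda^2)q_n=\OO(n^{-\infty})$ in $C^\infty(\overline\R)$, such that
\[
\varphi^{[1]}(\lambda,\mu)=\Theta(\lambda,\mu)+\Theta(\mu,\lambda),\qquad\Theta(\lambda,\mu)=-r(\lambda)\varphi(\mu)+\sum_nq_n(\lambda)h_n(\mu).
\]
The derivative of $\varphi(P)$ is $K+K^*$ with $K=-r(P)\dot P\varphi(P)+\sum_nq_n(P)\dot Ph_n(P)$.
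\end{lemma}
\begin{pf}
Let $\chi$ be smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$.
The first identity holds for
\[
\Theta(\lambda,\mu)=\tfrac12\chi(\lambda-\mu)\,\varphi^{[1]}(\lambda,\mu)-\frac{1-\chi(\lambda-\mu)}{\lambda-\mu}\,\varphi(\mu).
\]
Consider $(1+\lambda^2)\big(\Theta+r(\lambda)\varphi(\mu)\big)$.
For $|\lambda|\le2|\mu|+2$ it decays rapidly with all derivatives, and otherwise it equals $-\varphi(\mu)(1+\lambda\mu)/(\lambda-\mu)$.
So it is a Schwartz function of $\mu$ with values in $C^\infty(\overline\R)$, and we expand it in Hermite functions.
In an eigenbasis of $P$ the derivative of $\varphi(P)$ has the entries $\varphi^{[1]}(\lambda_i,\lambda_j)\dot P_{ij}$, which gives the last claim.
\end{pf}

The Schwartz seminorms of $h_n$ grow polynomially in $n$.
So the series obtained by applying Lemma~\ref{diagonal} to the terms of $K$ converge in all seminorms.

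\section{Calculation of the Form Factors}\label{appB}

On flat space and for the heat trace, form factors of this kind go back to \cite{BV}; for gravitons see \cite{KLV} and \cite{ASZ}.
We need them for all $F$ and with torsion.

\begin{lemma}\label{symbol_lemma}
The principal symbol of $\HH$ is \eqref{symbol}.
\end{lemma}
\begin{pf}
The second variation of $\Tr F(P^2)$ is $\Tr\big(\ddot P\varphi(P)+\dot P(K+K^*)\big)$, and $u_\eps=0$ at $\eps=0$.
Put $\gamma(\eta)=i\eta\cdot$ and $\eta_\pm=\eta\pm\tfrac12\xi$.
If $v$ oscillates with frequency $\xi/\eps$, then to leading order $\dot P$ takes frequency $\eta_-/\eps$ to frequency $\eta_+/\eps$ and acts by $B=\gamma(k\eta)+a$.
The term $\ddot P$ comes from $\ddot A=k^2$.
We combine Lemmas~\ref{diagonal} and \ref{derivative} with the identity
\[
\varphi^{[1]}(\lambda,\mu)=F'(\lambda^2)+F'(\mu^2)+(\lambda+\mu)^2\,(F')^{[1]}(\lambda^2,\mu^2).
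\]
The principal symbol becomes the sum of
\begin{align*}
\mathrm{I}&=\pi^{-2}\int\Big(2F'(|\eta|^2)\,|k\eta|^2+\big(F'(|\eta_+|^2)+F'(|\eta_-|^2)\big)\big(|k\eta|^2+|a|^2\big)\Big)\,d\eta,\\
\mathrm{II}&=\pi^{-2}\int(F')^{[1]}(|\eta_+|^2,|\eta_-|^2)\,\big|\gamma(\eta_+)B+B\gamma(\eta_-)\big|^2\,d\eta .
\end{align*}
In polar coordinates we find $\mathrm{I}=-2F_4|k|^2-\tfrac12F_2|k\xi|^2-2F_2|a|^2$.
For the second integral we use
\begin{align*}
\gamma(\eta_+)B+B\gamma(\eta_-)&=2\langle k\eta,\eta\rangle-\xi\wedge k\eta-2i\,\eta\lrcorner a+i\,\xi\wedge a,\\
(F')^{[1]}(|\eta_+|^2,|\eta_-|^2)&=\tfrac12\int_{-1}^1F''\big(|\zeta|^2+\tfrac{1-t^2}{4}z\big)\,dt,\qquad\zeta=\eta+\tfrac t2\xi .
\end{align*}
The measure $\pi^{-2}F''\big(|\zeta|^2+\tfrac{1-t^2}4z\big)d\zeta$ has the even moments
\[
G_0,\qquad\tfrac12G_1\,\delta_{ij},\qquad\tfrac14G_2\,(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}),
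\]
where the $G_j$ are evaluated at $\tfrac{1-t^2}4z$.
Forms of different degree are orthogonal, so the only mixed term is $\bar a(\eta,\xi,k\eta)$.
Its integral is a multiple of $\sum_i\bar a(e_i,\xi,ke_i)$, which vanishes as $k$ is symmetric.
Using $\tr k=0$, the four squares integrate as follows:
\begin{align*}
4|\langle k\eta,\eta\rangle|^2&\;\longmapsto\;2G_2|k|^2+2t^2G_1|k\xi|^2+\tfrac14t^4G_0|\langle k\xi,\xi\rangle|^2,\\
|\xi\wedge k\eta|^2&\;\longmapsto\;\tfrac12G_1\big(z|k|^2-|k\xi|^2\big)+\tfrac14t^2G_0\big(z|k\xi|^2-|\langle k\xi,\xi\rangle|^2\big),\\
4|\eta\lrcorner a|^2&\;\longmapsto\;6G_1|a|^2+t^2G_0\big(z|a|^2-|\xi\wedge a|^2\big),\\
|\xi\wedge a|^2&\;\longmapsto\;G_0|\xi\wedge a|^2 .
\end{align*}
Since $\partial_tG_{j+1}=\tfrac12tz\,G_j$, integration by parts gives
\begin{equation}\label{parts}
z[t^2G_1]=2F_4-2[G_2],\qquad z[t^2G_0]=2F_2-2[G_1],\qquad z[t^4G_0]=2F_2-6[t^2G_1].
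\end{equation}
With the first two identities the sum $\mathrm{I}+\mathrm{II}$ reduces to \eqref{symbol}.
\end{pf}

\begin{lemma}\label{factors}
Let $F$ be a cut-off function and $p_0=-\tfrac12p_1+\tfrac34zp_2$.
\begin{enumerate}
\item[a)] The form factors extend from $[0,\infty]$ to smooth functions on $\overline\R$.
As $z\to\infty$ one has $zp_1\to-F_4$, $zp_3\to8F_4$ and $p_2,p_4=\OO(z^{-2})$.
Since $p_1(0)=\tfrac16F_2$, the zeros of $p_1$ form a non-empty compact subset of $(0,\infty)$.
\item[b)] On $[0,\infty)$ one has $p_3\ge c\,(1+z)^{-1}$ for some $c>0$, as well as $p_4\ge0$ and $p_0\le-\tfrac1{48}p_3$.
\item[c)] If $F$ is log-concave, then $p_1$ has exactly one zero, and it is simple.
\item[d)] The function $F+\theta e^{-s}$ is admissible for almost all $\theta>0$.
\end{enumerate}
\end{lemma}
\begin{pf}
a) We split $[hG_j]$ by a partition of unity in $t$.
The part with $t\le\tfrac23$ is a Schwartz function of $z$.
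In the part with $t\ge\tfrac13$ we substitute $s=\tfrac{1-t^2}4z$ and get $\tfrac2z\int_0^\infty\widetilde h(s/z)\,G_j(s)\,ds$, where $\widetilde h$ is smooth with compact support and $\widetilde h(0)=h(1)$.
So $[hG_j]$ is smooth in $1/z\ge0$, and $z[hG_j]\to2h(1)\,G_{j+1}(0)$.

b) The first two claims follow from $F\ge0$ and a).
By \eqref{parts} we have $zp_2=\tfrac12[(1-3t^2)G_1]$, and hence $p_0=\tfrac18[(1-5t^2)G_1]$.
The factor $1-5t^2$ decreases in $t$ and has mean $-\tfrac23$, while the other factor does not decrease.
Chebyshev's integral inequality gives $p_0\le-\tfrac1{12}[G_1]$.

c) On the interval where $F>0$ the quotient $G_1(s)/F(s)=\int_0^\infty F(s+y)/F(s)\,dy$ does not increase.
So $\lambda(s)=sF(s)/G_1(s)$ increases strictly there, and beyond this interval $F=G_1=0$.
Let $p_1(z)=0$ and $s=\tfrac{1-t^2}4z$, so that $1-2t^2$ has the sign of $s-z/8$.
Then $G_1(z/8)>0$, since otherwise $p_1(z)<0$.
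Therefore
\[
2zp_1'(z)=-\int_0^1(1-2t^2)\,\big(sF(s)-\lambda(z/8)\,G_1(s)\big)\,dt<0 .
\]
Thus $p_1$ has negative slope at every zero.

d) Let $p_1^*$ be the form factor of $e^{-s}$ and $z^*$ its zero.
The zeros of $p_1+\theta p_1^*$ other than $z^*$ are simple if $\theta$ is a regular value of $-p_1/p_1^*$, and we apply Sard's theorem.
The derivative at $z^*$ vanishes for at most one $\theta$.
\end{pf}

\section{Some Properties of the Schur Quartic}\label{appC}

Let $M$ and $g_0$ be as in \eqref{schur}, with the complex orientation.
Then $\Lambda^+$ is flat and trivial, and the curvature $C=C^{g_0}$ is a tracefree symmetric endomorphism of $\Lambda^-$.

\begin{lemma}\label{quartic}
The metric $g_0$ is non-degenerate, and $\|C\|$ is not constant.
\end{lemma}
\begin{pf}
Let $\mathsf G\subset\operatorname{GL}_2(\C)$ be the finite group which preserves $x^4+xy^3$.
It contains $i\cdot\id$ and $\operatorname{diag}(1,\zeta)$ with $\zeta=e^{2\pi i/3}$.
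The four roots are equianharmonic, so its image in $\operatorname{PGL}_2(\C)$ is the tetrahedral group.
By the uniqueness of the Ricci-flat metric and of the spin structure, $\mathsf G\times\mathsf G$ acts through $\Iso$.

Since $S^2_0\cong\Lambda^+\otimes\Lambda^-$ and $\Lambda^+$ has a parallel frame, $\NN$ is the tensor product of the spaces of selfdual and anti-selfdual harmonic forms.
After complexification the first factor is $1\oplus\det\oplus\det^{-1}$.
The second is the primitive part of $H^{1,1}$.
By Griffiths' residue theorem \cite{Gr} this is the part of degree $4$ of the Jacobian ring, tensored with $\det$.
The Jacobian ring is $\mathsf J\otimes\mathsf J$ with $\mathsf J=\C[x,y]/(4x^3+y^3,\,xy^2)$.
Hence
\[
\NN\otimes\C\cong\bigoplus_{m=0}^2\,\bigoplus_{j=0}^4\,\big(\mathsf J_j\otimes{\det}^m\big)\boxtimes\big(\mathsf J_{4-j}\otimes{\det}^m\big).
\]
The element $i\cdot\id$ acts on $\mathsf J_j\otimes\det^m$ by $i^{j+2m}$, so there are no invariants for odd $j$.
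There are none for $j=2$, as $\mathsf J_2$ is irreducible of dimension $3$.
The lines $\mathsf J_0$ and $\mathsf J_4$ are spanned by $1$ and $y^4$.
So for $j\in\{0,4\}$ the element $\operatorname{diag}(1,\zeta)$ acts on the two factors by $\zeta^m$ and $\zeta^{m+1}$, which are not both $1$.
This proves the first claim.

The group $1\times\mathsf G$ fixes the point $[0:1:0:0]$ and acts on its tangent plane by the standard representation.
It acts irreducibly on $\Lambda^-$ there, so $C$ vanishes at this point.
But $C\not\equiv0$ because $\chi(M)=24$.
\end{pf}

\begin{lemma}\label{chiral}
For the Dirac operator of $g_0$ the function $\tr_\Sigma(\omega^{g_0}\alpha_6)$ is a non-zero multiple of the Laplacian of $\|C\|^2$.
In particular it does not vanish identically.
\end{lemma}
\begin{pf}
We have $D^2=\nabla^*\nabla$ on both half-spinor bundles.
By \cite[Thm.~4.1.6]{Gi}, on a Ricci-flat manifold the part of $\tr\alpha_6(\nabla^*\nabla)$ which involves the bundle curvature $\Omega$ is
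\[
\tfrac{1}{360\,(4\pi)^2}\tr\big(8\,\Omega_{ij;l}\Omega_{ij;l}+2\,\Omega_{ij;j}\Omega_{il;l}+12\,\Omega_{ij;ll}\Omega_{ij}\big)
\]
plus terms which are cubic in the curvatures.
The remaining part cancels between the two bundles.
One of them is flat, and the curvature of the other is $C$, for which $\Omega_{ij;j}=0$.

Every invariant cubic polynomial in $C$ is a multiple of $\det C$.
By the Weitzenb\"ock formula this applies to $\langle\nabla^*\nabla C,C\rangle$, and here the factor is non-zero because $\nabla C\not\equiv0$ by Lemma~\ref{quartic}.
Hence
\[
\tr_\Sigma(\omega^{g_0}\alpha_6)=c\,\|\nabla C\|^2+c'\,\langle\nabla^*\nabla C,C\rangle\qquad\mbox{with }c\ne0 .
\]
By the McKean-Singer formula the integral of this function vanishes, so $c'=-c$.
The function is therefore $-\tfrac c2\,\nabla^*\nabla\|C\|^2$, and Lemma~\ref{quartic} gives the last claim.
\end{pf}

\end{document}
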